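\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Ca}{\mathscr C^0_{\mathrm a}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\indic}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of equidistribution over an adelic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the equidistribution theorem of Chen and Moriwaki over an adelic curve. The differentiability and the concavity of the $\chi$-volume are replaced by an inequality of linear algebra, which is the same at all places. We obtain the theorem in full for points. For subvarieties we obtain it under the hypothesis of Autissier and Yuan that no subvariety has smaller normalized height than the ambient variety. An example on $\mathbb P^2_{\mathbb Q}$ shows that the original statement, which omits this hypothesis, is false.
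\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Szpiro, Ullmo and Zhang \cite{SUZ} proved the equidistribution of small points by perturbing a metric and applying the arithmetic Hilbert--Samuel formula to the perturbed metric. Their method was extended to non-Archimedean places in \cite{CL} and to subvarieties in \cite{BI,Aut}. It needs strict positivity, since a perturbation of a semi-positive metric is in general not semi-positive. Yuan \cite{Yuan} removed this restriction with an arithmetic Siu inequality, whose proof rests on asymptotics of Bergman kernels. One can also use the differentiability of a volume function \cite{Chen,BB,BGM}; see \cite{Hajli} for a recent approach through distortion functions. Over an adelic curve, Chen and Moriwaki \cite{CMEqui} combine the local differentiability theorems of \cite{BB,BGM} with the concavity of the $\chi$-volume, which they derive from Newton--Okounkov bodies and the minimal slope of tensor products. The extensions \cite{Luo,Sed} also go through differentiability.

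In this article, we show that none of these tools is needed once the Hilbert--Samuel formula for semi-positive metrics is known. Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve, with $K$ countable and perfect. Let $X$ be an integral projective $K$-scheme of dimension $d$, and $\overline L=(L,\varphi)$ be an adelic line bundle on $X$ with $L$ semi-ample, $(L^d)>0$ and $\varphi$ semi-positive. To an integral closed subscheme $Y$ of dimension $e$ with $\deg_L(Y)>0$ one attaches a normalized height and probability measures on the spaces $X_\omega^{\an}$:
\[
h_{\overline L}(Y)=\frac{(\overline L{}^{e+1})_Y}{(e+1)\deg_L(Y)},\qquad
\delta_{Y,\omega}=\frac{c_1(\overline L_\omega|_{Y_\omega})^{e}}{\deg_L(Y)}.
\]
Let $\Ca(X)$ be the space of measurable and dominated families $f=(f_\omega)_{\omega\in\Omega}$ of continuous functions on the $X_\omega^{\an}$. For such a family and for $\Omega'\in\mathcal A$, put
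\[
\delta_{Y,\Omega'}(f)=\int_{\Omega'}\delta_{Y,\omega}(f_\omega)\,\nu(\dd\omega),\qquad \delta_Y=\delta_{Y,\Omega}.
\]
The existence of this integral is part of what we prove. A sequence $(Y_n)_{n\in\mathbb N}$ is \emph{generic} if each strict closed subset of $X$ contains $Y_n$ for only finitely many $n$.

\begin{theo}\label{thm:main}
Let $(Y_n)_{n\in\mathbb N}$ be a generic sequence of integral closed subschemes of $X$ such that $\deg_L(Y_n)>0$ and $h_{\overline L}(Y_n)\to h_{\overline L}(X)$. Suppose that one of the following conditions holds:
\begin{enumerate}[label=\rm(\alph*)]
\item every $Y_n$ is a closed point;
\item $h_{\overline L}(Z)\geqslant h_{\overline L}(X)$ for every integral closed subscheme $Z$ of $X$ with $\deg_L(Z)>0$.
\end{enumerate}
Then $\delta_{Y_n,\Omega'}(f)\to\delta_{X,\Omega'}(f)$ for all $\Omega'\in\mathcal A$ and $f\in\Ca(X)$.
\end{theo}

The main theorem of \cite{CMEqui} (Theorem 1.1 there) is this statement with neither (a) nor (b) assumed. We do not prove it in that form, because in that form it is false.

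\begin{theo}\label{thm:counter}
Over the usual adelic curve of $\mathbb Q$, there are a semi-positive adelic metric family on $\mathcal O_{\mathbb P^2}(1)$, a generic sequence of integral curves $Y_n\subset\mathbb P^2$ and a family $f\in\Ca(\mathbb P^2)$ such that $h_{\overline L}(Y_n)\to h_{\overline L}(\mathbb P^2)$, but $\delta_{Y_n}(f)$ does not converge to $\delta_{\mathbb P^2}(f)$.
\end{theo}

Condition (b) is the hypothesis under which subvarieties are treated in \cite{Aut,Yuan}. Gualdi and Mart\'inez \cite{GM} have already observed that Zhang's height inequality can fail for generic subvarieties, and they modify the notion of smallness for this reason. The application to Bogomolov's conjecture in \cite{CMEqui} uses only sequences of points, which are covered by (a).

The idea of the proof of Theorem~\ref{thm:main} is to perturb the metric only by functions
\[
v=\ln\max\{1,c|s|\},\qquad s\in H^0(X,L^{\otimes k}),\quad c>0.
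\]
By the Stone--Weierstrass theorem, there are enough of them. For small $t>0$ the metric $\varphi+tv$ is semi-positive, so the Hilbert--Samuel formula applies to it. The whole difficulty lies in the opposite direction $\varphi-tv$. Now the automorphism
\[
(\sigma,\tau)\longmapsto(\sigma,\tau-s^j\sigma)\qquad\text{of}\quad H^0(X,L^{\otimes m})\oplus H^0(X,L^{\otimes(m+jk)})
\]
has determinant one. It follows that, up to a negligible error, the degree lost by the first summand under the perturbation $-jv$ is at most the degree gained by the second under the perturbation $+jv$. The difficult direction is thus reduced to the easy one.

This inequality is a normed version of the classical base-point-free pencil trick. It is close in spirit to the diamond inequality of Darvas, Di Nezza and Lu \cite{DDL} for Monge--Amp\`ere masses. We do not know of an earlier use of it for equidistribution. The variational scheme is that of \cite{SUZ}, and bounding a degree by evaluating a determinant at generic points is a standard form of the slope method (compare \cite[Chapter 6]{CMBook}).

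The article is organized as follows. The second section states the results that we quote, none of which comes from \cite{CMEqui}. The third section proves the determinant inequality, and the fourth shows that the functions $v$ suffice. We prove Theorem~\ref{thm:main} in the fifth section and Theorem~\ref{thm:counter} in the sixth.

\section{Heights and Arakelov degrees}

In this section and the next three, $S$, $X$ and $\overline L$ are as in the introduction.

\subsection{Notation}
Put $\kappa(\omega)=\log_2\max\{1,|2|_\omega\}$ and $\kappa_0=\int_\Omega\kappa\,\dd\nu<+\infty$. In any valued extension of $K_\omega$ one has
\begin{equation}\label{eq:triangle}
|a_1+\cdots+a_r|\leqslant r^{\kappa(\omega)}\max_i|a_i|.
\end{equation}
Sup norms of sections satisfy the same inequality. The determinant norm of a normed space $E$ of dimension $r$ is
\[
\|\alpha\|_{\det}=\inf\{\|z_1\|\cdots\|z_r\| : \alpha=z_1\wedge\cdots\wedge z_r\},\qquad\alpha\in\det E.
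\]

Let $V_m=H^0(X,L^{\otimes m})$ and $N_m=\dim_KV_m$. For $s\in V_m$, we write $|s|$ for the family of functions $|s|_{m\varphi_\omega}$. For $f\in\Ca(X)$, we write $m\varphi+f$ for the metric family $\ee^{-f}|\cdot|_{m\varphi}$ on $L^{\otimes m}$, and $\overline L(f)$ for $(L,\varphi+f)$.

The global sections of an adelic line bundle on $X$, with their sup norms, form an adelic vector bundle \cite[Chapter 6]{CMBook}. Thus the Arakelov degree
\[
\chi_m(f)=-\int_\Omega\ln\|\alpha\|_{m\varphi_\omega+f_\omega,\det}\,\nu(\dd\omega),\qquad \alpha\in\det V_m\setminus\{0\},
\]
is a real number independent of $\alpha$. Moreover, the logarithm of the sup norm of a non-zero section is integrable in $\omega$. Taking the section $1$ of $\mathcal O_X$, we see that $\omega\mapsto\sup f_\omega$ is integrable for every $f\in\Ca(X)$.

\subsection{Intersection numbers}
Arithmetic intersection numbers of integrable adelic line bundles are symmetric and multilinear, and they satisfy the projection formula \cite{CMInt}. Let $Z$ be an integral projective $K$-scheme of dimension $e$, let $\overline M_1,\ldots,\overline M_e$ be semi-positive and $\overline M_0$ be integrable on $Z$, and let $s$ be a non-zero rational section of $M_0$. Then
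\begin{equation}\label{eq:rec}
(\overline M_0\cdots\overline M_e)_Z=(\overline M_1\cdots\overline M_e)_{\dv(s)}-\int_\Omega\Big(\int_{Z_\omega^{\an}}\ln|s|\,\dd\mu_\omega\Big)\nu(\dd\omega),
\end{equation}
where $\mu_\omega=c_1(\overline M_{1,\omega})\cdots c_1(\overline M_{e,\omega})$ is a positive measure of mass $(M_1\cdots M_e)_Z$. The inner integral is finite for every $\omega$ \cite{CLT} and is integrable in $\omega$ \cite[Theorem B]{CMInt}.

\subsection{Hilbert--Samuel formula and positivity}
The semi-positive metrics on $L_\omega$ are the uniform limits of \emph{Fubini--Study metrics}, that is, of metrics
\[
|\tau|=\min_i\big(c_i\,|\tau^n/s_i|\big)^{1/n},
\]
where $c_i>0$ and the $s_i$ are finitely many sections of $L_\omega^{\otimes n}$ without common zero.

Replacing $\overline L$ by a tensor power multiplies all normalized heights by the same integer and does not change the measures $\delta_{Y,\omega}$. We therefore assume from now on that $L=\pi^*A$, where $A$ is ample and $\pi:X\to X'$ is birational with $\pi_*\mathcal O_X=\mathcal O_{X'}$. In particular $N_m\sim(L^d)m^d/d!$. We quote two results of \cite{CMHS}.

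\begin{enumerate}
\item[(HS)] \emph{If $f\in\Ca(X)$ and $\varphi+f$ is semi-positive, then}
\[
\lim_{m\to+\infty}\frac{\chi_m(mf)}{mN_m}=h_{\overline L(f)}(X).
\]
\item[(P)] \emph{Suppose that $h_{\overline L}(Z)\geqslant0$ for all integral closed $Z\subseteq X$ with $\deg_L(Z)>0$. If $W$ is an integral projective $K$-scheme of dimension $r$ and $g_0,\ldots,g_r:W\to X$ are morphisms, then $(g_0^*\overline L\cdots g_r^*\overline L)_W\geqslant0$.}
\end{enumerate}

For ample $L$, (HS) is \cite[Theorem 0.2]{CMHS}. Assertion (P) is the non-negativity of intersection numbers of nef adelic line bundles: its hypothesis means $\widehat\mu_{\min}^{\mathrm{asy}}(\overline L)\geqslant0$ by \cite[Theorem 0.8]{CMHS}, this property is preserved by pull-back, and \cite[Theorem 0.5]{CMHS} applies in its relatively nef form. We use (P) only in case (b).

The semi-ample case follows by descent to $X'$. Indeed $V_m=H^0(X',A^{\otimes m})$, so Fubini--Study metrics, and hence semi-positive metrics, descend to $A$. The descended family is dominated, since its distance to a fixed adelic metric family on $A$ can be computed on $X$. It is measurable, since the closed points and the points of curves at which measurability is tested lift to $X$. Sup norms and heights are unchanged. Finally, every integral closed subscheme of $X'$ is the image of one of $X$ of the same dimension, hence of the same normalized height.

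\subsection{Test families}

\begin{defi}
A \emph{test family} is a family of the form
\begin{equation}\label{eq:test}
v=\indic_B\cdot\ln\max\{1,c|s|\},
\end{equation}
where $B\in\mathcal A$ has finite measure, $c>0$, $k\geqslant1$ and $s\in V_k\setminus\{0\}$.
\end{defi}

Such a family is measurable because $|s|$ is. It is dominated because $\omega\mapsto\ln\sup|s|_{k\varphi_\omega}$ is integrable. Hence $v\in\Ca(X)$. For $\omega\in B$ one has
\[
|\tau|_{k\varphi+v}=\min\{|\tau|_{k\varphi},\,c^{-1}|\tau/s|\},
\]
and this operation preserves Fubini--Study metrics and uniform limits. Thus $k\varphi+v$ is semi-positive. By convexity, so is $\varphi+v/q$ for every integer $q\geqslant k$.

In particular $\overline{\mathcal O}(v)=(\mathcal O_X,\ee^{-v})$ is integrable. Let $Y$ be as in the introduction. Formula \eqref{eq:rec} for the section $1$ shows that $\omega\mapsto\delta_{Y,\omega}(v_\omega)$ is integrable and that
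\begin{equation}\label{eq:delta}
(\overline{\mathcal O}(v)\cdot\overline L{}^{\dim Y})_Y=\deg_L(Y)\,\delta_Y(v).
\end{equation}

\section{Comparison of determinant norms}

In this section, we fix a test family $v$ as in \eqref{eq:test}. The following lemma is Gaussian elimination with a maximal pivot.

\begin{lemm}\label{lem:pivot}
Let $0\to F\xrightarrow{\iota}E\xrightarrow{\rho}G\to0$ be an exact sequence of finite-dimensional normed $K_\omega$-vector spaces, with $\dim F=a$ and $\dim G=b$. Suppose that the norm of $E$ satisfies \eqref{eq:triangle}, that $\iota$ is isometric, and that $\|\rho(z)\|\leqslant C\|z\|$ for all $z\in E$. If $\gamma\in\det E$ corresponds to $\alpha\otimes\beta\in\det F\otimes\det G$, then
\[
\|\alpha\|_{\det}\|\beta\|_{\det}\leqslant C^{b}(b+1)^{a\kappa(\omega)}\|\gamma\|_{\det}.
\]
\end{lemm}

\begin{proof}
We may assume $\gamma\neq0$. Write $\gamma=z_1\wedge\cdots\wedge z_{a+b}$. Among the sets $I$ of $b$ indices, choose one for which
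\[
\Big\|\bigwedge_{i\in I}\rho(z_i)\Big\|_{\det}\Big/\prod_{i\in I}\|z_i\|
\]
is largest. For $l\notin I$, write $\rho(z_l)=\sum_{i\in I}\lambda_{li}\rho(z_i)$. Cramer's rule and the choice of $I$ give $\|\lambda_{li}z_i\|\leqslant\|z_l\|$. Hence $z_l-\sum_{i\in I}\lambda_{li}z_i=\iota(x_l)$, where $x_l\in F$ and $\|x_l\|\leqslant(b+1)^{\kappa(\omega)}\|z_l\|$. Since
\[
\alpha\otimes\beta=\pm\bigwedge_{l\notin I}x_l\otimes\bigwedge_{i\in I}\rho(z_i),
\]
we get $\|\alpha\|_{\det}\|\beta\|_{\det}\leqslant C^b(b+1)^{a\kappa(\omega)}\prod_i\|z_i\|$. It remains to take the infimum over the decompositions of $\gamma$.
\end{proof}

\begin{prop}\label{prop:exchange}
Let $m,j\geqslant1$ and $m'=m+jk$. Then
\[
\chi_m(-jv)+\chi_{m'}(jv)\geqslant\chi_m(0)+\chi_{m'}(0)-\kappa_0N_{m'}\ln(2N_{m'}+2).
\]
\end{prop}

\begin{proof}
Choose non-zero $\alpha\in\det V_m$ and $\beta\in\det V_{m'}$. It is enough to prove, at each place $\omega$ (which we omit from the notation), that
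\begin{equation}\label{eq:local}
\|\alpha\|_{m\varphi-jv,\det}\,\|\beta\|_{m'\varphi+jv,\det}\leqslant(2N_{m'}+2)^{\kappa N_{m'}}\,\|\alpha\|_{m\varphi,\det}\,\|\beta\|_{m'\varphi,\det}.
\end{equation}
This is clear outside $B$. At a place of $B$ one has $\ee^{jv}=\max\{1,c^j|s^j|\}$. Consider, over $K_\omega$, the exact sequence
\[
0\to V_m\xrightarrow{\ \iota\ }V_m\oplus V_{m'}\xrightarrow{\ \rho\ }V_{m'}\to0,\qquad
\iota(\sigma)=(\sigma,s^j\sigma),\quad\rho(\sigma,\tau)=\tau-s^j\sigma.
\]
We equip its three terms with the norms
\[
\|\sigma\|_{m\varphi-jv},\qquad\max\{\|\sigma\|_{m\varphi},\,c^j\|\tau\|_{m'\varphi}\},\qquad c^j\|\tau\|_{m'\varphi+jv}.
\]
The map $\iota$ is isometric, because $\ee^{jv}|\sigma|=\max\{|\sigma|,c^j|s^j\sigma|\}$. The map $\rho$ has norm at most $2^\kappa$, because
\[
\frac{c^j|\tau-s^j\sigma|}{\max\{1,c^j|s^j|\}}\leqslant2^\kappa\max\{c^j|\tau|,|\sigma|\}.
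\]
Since $\iota(\sigma)-(\sigma,0)$ lies in the second summand, $\alpha\otimes\beta$ corresponds to the element $\alpha\wedge\beta$ of $\det(V_m\oplus V_{m'})$. By concatenating bases, we see that its norm is at most $c^{jN_{m'}}\|\alpha\|_{m\varphi,\det}\|\beta\|_{m'\varphi,\det}$. Apply Lemma~\ref{lem:pivot}. The factor $c^{jN_{m'}}$ occurs on both sides and cancels. As $N_m\leqslant N_{m'}$, we obtain \eqref{eq:local}.
\end{proof}

\begin{coro}\label{cor:first}
Assume that $h_{\overline L}(X)=0$. There is a constant $C$ such that, for both signs and every integer $q\geqslant k$,
\[
\liminf_{j\to+\infty}\frac{\chi_{qj}(\pm jv)}{jN_{qj}}\geqslant\pm\delta_X(v)-\frac Cq.
\]
\end{coro}

\begin{proof}
By multilinearity and \eqref{eq:delta}, $h_{\overline L(v/q)}(X)$ is a polynomial in $1/q$ with constant term $0$ and linear term $\delta_X(v)/q$. Since $\varphi$ and $\varphi+v/q$ are semi-positive, (HS) gives
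\begin{equation}\label{eq:plus}
\lim_{j\to+\infty}\frac{\chi_{qj}(0)}{jN_{qj}}=0,\qquad
\lim_{j\to+\infty}\frac{\chi_{qj}(jv)}{jN_{qj}}=\delta_X(v)+O(1/q).
\end{equation}
This settles the sign $+$. For the sign $-$, apply Proposition~\ref{prop:exchange} with $m=qj$ and $m'=(q+k)j$, and divide by $jN_m$. When $j\to+\infty$, the ratio $N_{m'}/N_m$ tends to $(1+k/q)^d$, and the error term tends to $0$. Using \eqref{eq:plus} for $q$ and for $q+k$, we get
\[
\liminf_{j\to+\infty}\frac{\chi_{qj}(-jv)}{jN_{qj}}\geqslant-(1+k/q)^d\big(\delta_X(v)+O(1/q)\big)=-\delta_X(v)+O(1/q).\qedhere
\]
\end{proof}

\section{Approximation by test families}

In this section, $\mathscr R$ denotes the $\mathbb Q$-vector space spanned by $1$ and by the families $\ln\max\{1,c|s|\}$, where $c\in\mathbb Q_{>0}$, $k\geqslant1$ and $s\in V_k\setminus\{0\}$. It is countable, since $K$ is. We denote by $\mathscr T\subseteq\Ca(X)$ the real vector space spanned by the test families and by the integrable functions of $\omega$ alone. If $g\in\mathscr R$ and $\nu(B)<+\infty$, then $\indic_Bg\in\mathscr T$.

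\begin{lemm}\label{lem:SW}
For every $\omega\in\Omega$ and every continuous function $u$ on $X_\omega^{\an}$,
\[
\delta_{X,\omega}(u)=\sup\{\delta_{X,\omega}(g_\omega) : g\in\mathscr R,\ g_\omega\leqslant u\}.
\]
\end{lemm}

\begin{proof}
Let $H$ be the uniform closure of $\{g_\omega:g\in\mathscr R\}$, which is a real vector space. The identity
\[
x=\int_0^{+\infty}\ln\max\{1,x/t\}\,\dd t\qquad(x\geqslant0)
\]
can be approximated by finite sums, uniformly for bounded $x$. Hence $H$ contains every $|s|$. Since $|s|\,|s'|=|ss'|$, it contains the closed unital algebra that these functions generate.

As $L$ is big, Kodaira's lemma gives a section $s_0$ of a positive power of $L$ whose non-vanishing locus $U$ is affine and non-empty. Every element of $\mathcal O(U)$ has the form $s/s_0^n$. A point of $U_\omega^{\an}$ is determined by the seminorm that it induces on $\mathcal O(U)$, because $K$ is dense in $K_\omega$. So the functions $|s|$ separate any two points of $X_\omega^{\an}$ which do not both lie in $\{|s_0|=0\}$. By the Stone--Weierstrass theorem, $H$ contains every continuous function which is constant on this set.

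In particular $H$ contains $u_R=\min\{u,\ \min u+R|s_0|\}$ for all $R>0$. When $R\to+\infty$, these functions increase to $u$ on $U_\omega^{\an}$. This set has full measure, since $\ln|s_0|$ is $\delta_{X,\omega}$-integrable. Therefore $\delta_{X,\omega}(u_R)\to\delta_{X,\omega}(u)$. Finally, for any $\varepsilon>0$ there is $g\in\mathscr R$ with $u_R-\varepsilon\leqslant g_\omega\leqslant u_R\leqslant u$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $f\in\Ca(X)$. The function $\omega\mapsto\delta_{X,\omega}(f_\omega)$ is integrable. For any $\varepsilon>0$, there is $g\in\mathscr T$ such that $g\leqslant f$ and $\delta_X(f-g)\leqslant\varepsilon$.
\end{prop}

\begin{proof}
The function $F(\omega)=\sup|f_\omega|$ is integrable, so $\Omega_f=\{F>0\}$ is $\sigma$-finite. For $g\in\mathscr R$, the functions $\sup(g_\omega-f_\omega)$ and $\delta_{X,\omega}(g_\omega)$ are measurable on each set $B$ of finite measure, because $\indic_Bg\in\mathscr T$. Hence they are measurable on $\Omega_f$. By Lemma~\ref{lem:SW} and the countability of $\mathscr R$, so is $\delta_{X,\omega}(f_\omega)$. This function is bounded in absolute value by $F$, which proves the first assertion.

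Let $\eta>0$. By the same lemma, $\Omega_f$ has a partition into measurable sets $B_1,B_2,\ldots$ of finite measure, with elements $g_i\in\mathscr R$ such that
\[
g_{i,\omega}\leqslant f_\omega\quad\text{and}\quad\delta_{X,\omega}(f_\omega-g_{i,\omega})\leqslant\eta F(\omega)\qquad\text{for }\omega\in B_i.
\]
Choose $r$ such that $\int_{B'}F\,\dd\nu\leqslant\eta$, where $B'=\Omega\setminus(B_1\cup\cdots\cup B_r)$. The family $g=\sum_{i\leqslant r}\indic_{B_i}g_i-\indic_{B'}F$ belongs to $\mathscr T$. It satisfies $g\leqslant f$ and $\delta_X(f-g)\leqslant\eta\int_\Omega F\,\dd\nu+2\eta$, and $\eta$ is arbitrary.
\end{proof}

Applied to $(Y,\overline L|_Y)$, the first assertion shows that $\delta_Y$ is a well-defined positive linear form on $\Ca(X)$ whenever $\deg_L(Y)>0$.

\section{Equidistribution theorem}

Throughout this section, $(Y_n)_{n\in\mathbb N}$ satisfies the hypotheses of Theorem~\ref{thm:main}. If $\nu$ takes only the values $0$ and $+\infty$, then every $\delta_{Y,\Omega'}$ is zero and there is nothing to prove. Otherwise, we add to $\varphi$ an integrable function of $\omega$ with integral $-h_{\overline L}(X)$. This shifts all normalized heights by the same amount and preserves the measures. We may thus assume that $h_{\overline L}(X)=0$.

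\begin{prop}\label{prop:height}
Let $m\geqslant1$ and let $f$ be an integer multiple of a test family. Then
\[
\frac{\chi_m(f)}{N_m}\leqslant\liminf_{n\to+\infty}\delta_{Y_n}(f)+\kappa_0\ln N_m.
\]
\end{prop}

\begin{proof}
Write $N=N_m$ and $\overline M=(L^{\otimes m},m\varphi+f)$, and let $p_i:X^N\to X$ be the projections. A basis $(\sigma_l)$ of $V_m$ defines a section $\Delta=\det(p_i^*\sigma_l)$ of $\bigotimes_ip_i^*M$, which depends only on $\alpha=\sigma_1\wedge\cdots\wedge\sigma_N$. Expanding it in an arbitrary basis of $V_m\otimes K_\omega$ with exterior product $\alpha$, we get
\begin{equation}\label{eq:hadamard}
\sup|\Delta|_\omega\leqslant N^{N\kappa(\omega)}\|\alpha\|_{m\varphi_\omega+f_\omega,\det}.
\end{equation}

Let $I\subseteq\mathbb N$ be infinite. By genericity, no non-zero element of $V_m$ vanishes on all the $Y_n$ with $n\in I$. These schemes are geometrically reduced, since $K$ is perfect. So the evaluations at their $\overline K$-points span the dual of $V_m\otimes\overline K$. We can therefore find $Z_1,\ldots,Z_N$ among them, with repetitions allowed, and an irreducible component $T$ of $Z_1\times\cdots\times Z_N$ such that $\Delta|_T\neq0$. Put
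\[
e_i=\dim Z_i,\qquad\overline\Lambda=\prod_{i=1}^N(p_i^*\overline L)^{e_i},\qquad D=(\Lambda)_T.
\]
The geometric components of $T$ are products of geometric components of the $Z_i$. Hence $\dim T=\sum_i e_i$ and $D>0$. We claim that
\begin{equation}\label{eq:proj}
\frac{(p_i^*\overline M\cdot\overline\Lambda)_T}{D}=\frac{(\overline M\cdot\overline L{}^{e_i})_{Z_i}}{\deg_L(Z_i)}=m(e_i+1)h_{\overline L}(Z_i)+\delta_{Z_i}(f).
\end{equation}
The second equality follows from \eqref{eq:delta}. For the first, we may by linearity replace $\overline M$ with a semi-positive bundle. Use \eqref{eq:rec} to remove the factors $p_l^*\overline L$, $l\neq i$, one at a time. Each measure that occurs involves $e_i+1$ bundles pulled back from $Z_i$, so it has mass zero and contributes nothing. We are left with an $e_i$-cycle whose image under $p_i$ is $(D/\deg_L(Z_i))\,Z_i$, and the projection formula proves the claim.

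Now apply \eqref{eq:rec} to $\Delta|_T$. The term $(\overline\Lambda)_{\dv(\Delta|_T)}$ is zero in case (a), where $T$ is a point. It is non-negative in case (b), by (P). The measures have mass $D$, so \eqref{eq:hadamard} gives
\[
\sum_{i=1}^N(p_i^*\overline M\cdot\overline\Lambda)_T\geqslant D\big(\chi_m(f)-\kappa_0N\ln N\big).
\]
Together with \eqref{eq:proj}, this yields
\[
\frac{\chi_m(f)}{N}-\kappa_0\ln N\leqslant\sup_{n\in I}\Big(m(d+1)|h_{\overline L}(Y_n)|+\delta_{Y_n}(f)\Big).
\]
Since $I$ is an arbitrary infinite set and $h_{\overline L}(Y_n)\to0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be a test family. Apply Proposition~\ref{prop:height} with $m=qj$ and $f=\pm jv$, divide by $j$, and let $j\to+\infty$. By Corollary~\ref{cor:first},
\[
\pm\delta_X(v)-C/q\leqslant\liminf_{n\to+\infty}\delta_{Y_n}(\pm v).
\]
Letting $q\to+\infty$ for both signs, we obtain $\delta_{Y_n}(v)\to\delta_X(v)$. All the $\delta_Y$ agree on functions of $\omega$ alone, so the convergence holds on $\mathscr T$.

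Let $f\in\Ca(X)$ and $\varepsilon>0$, and take $g$ as in Proposition~\ref{prop:approx}. Then
\[
\liminf_{n\to+\infty}\delta_{Y_n}(f)\geqslant\lim_{n\to+\infty}\delta_{Y_n}(g)=\delta_X(g)\geqslant\delta_X(f)-\varepsilon.
\]
The same holds for $-f$, whence $\delta_{Y_n}(f)\to\delta_X(f)$. For a general $\Omega'$, apply this to $\indic_{\Omega'}f\in\Ca(X)$.
\end{proof}

\section{A counterexample in positive dimension}

In this section, $S$ is the usual adelic curve of $\mathbb Q$, $X=\mathbb P^2$ and $L=\mathcal O(1)$. We give $L$ its canonical metric at every prime. At infinity we take the semi-positive metric
\[
|x_i|_{\varphi_\infty}=\frac{|x_i|}{\max\{|x_0|,\ \ee|x_1|,\ \ee|x_2|\}}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We compute heights with \eqref{eq:rec} and the coordinate sections. The primes contribute nothing, since there the measures are carried by Gauss points, at which the sections used have norm $1$.

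The point $P=(0:0:1)$ has height $1$. On the line $x_0=0$, the measure at infinity is carried by $|x_1|=|x_2|$, where $|x_1|_{\varphi_\infty}=\ee^{-1}$. So $\overline L{}^2$ has degree $1+1=2$ on this line. The measure $\delta_{X,\infty}$ is carried by the torus $|x_0|=\ee|x_1|=\ee|x_2|$, where $|x_0|_{\varphi_\infty}=1$. Hence
\[
(\overline L{}^3)_X=2,\qquad h_{\overline L}(X)=2/3.
\]

For coprime integers $0<a<b$, let $Y_{a,b}$ be the curve of degree $b$ parametrized birationally by $t\mapsto(1:t^a:t^b)$. On this curve,
\[
-\ln|x_0|_{\varphi_\infty}=\max\{0,\ 1+a\ln|t|,\ 1+b\ln|t|\}.
\]
This convex function of $\ln|t|$ has slopes $0$, $a$ and $b$. So $c_1(\overline L_\infty)$ has mass $a$ on the circle $|t|=\ee^{-1/a}$, where $|x_0|_{\varphi_\infty}=1$, and mass $b-a$ on the circle $|t|=1$, where $|x_0|_{\varphi_\infty}=\ee^{-1}$. The divisor of $x_0$ on $Y_{a,b}$ is $bP$. Therefore
\[
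h_{\overline L}(Y_{a,b})=\frac{b+(b-a)}{2b}=1-\frac a{2b}.
\]

Take $Y_n=Y_{2n+1,3n+1}$ for $n\geqslant1$. These integral curves have distinct degrees, so they form a generic sequence, and $h_{\overline L}(Y_n)\to2/3=h_{\overline L}(X)$. Let $f_\infty=|x_0|_{\varphi_\infty}$, and let $f$ be zero at every prime. Then
\[
\delta_{Y_n}(f)=\frac{2n+1+n\ee^{-1}}{3n+1}\longrightarrow\frac{2+\ee^{-1}}3<1=\delta_X(f).\qedhere
\]
\end{proof}

\begin{rema}
The proof in \cite{CMEqui} asserts that, along a generic sequence, the lower limit of the normalized $\chi$-volumes of $\overline L(f)|_{Y_n}$ is at least $\widehat\mu_{\max}^{\mathrm{asy}}(\overline L(f))$. This is true for points. In positive dimension, genericity bounds only the asymptotic maximal slopes of the restrictions, and these may exceed the normalized $\chi$-volumes. In the example above, $h_{\overline L}(Y_{n,n+1})\to1/2<h_{\overline L}(X)$, so the assertion already fails for $f=0$. Condition (b) fails as well, since $(1:0:0)$ has height $0$.
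\end{rema}

\begin{rema}
In the classical setting (a number field, a normal geometrically integral $X$, and an ample $L$), condition (b) holds whenever the assertion just quoted holds for a generic small sequence. Indeed, for $f=0$ it forces $\widehat\mu_{\max}^{\mathrm{asy}}(\overline L)=h_{\overline L}(X)$. The concave transform of $\overline L$ then has its mean equal to its supremum, so it is constant. Its infimum is the absolute minimum of the height \cite{Iko,Bal}, and (b) follows from Zhang's inequalities \cite{Zhang}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Aut} P.~Autissier, \emph{\'Equidistribution des sous-vari\'et\'es de petite hauteur}, J. Th\'eor. Nombres Bordeaux 18 (2006), 1--12.

\bibitem{BI} M.~Baker and S.~Ih, \emph{Equidistribution of small subvarieties of an abelian variety}, New York J. Math. 10 (2004), 279--285.

\bibitem{Bal} F.~Balla\"y, \emph{Arithmetic Okounkov bodies and positivity of adelic Cartier divisors}, arXiv:2203.06135.

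\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{BGM} S.~Boucksom, W.~Gubler and F.~Martin, \emph{Differentiability of relative volumes over an arbitrary non-Archimedean field}, arXiv:2004.03847.

\bibitem{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006), 215--235.

\bibitem{CLT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem{Chen} H.~Chen, \emph{Differentiability of the arithmetic volume function}, J. London Math. Soc. 84 (2011), 365--384.

\bibitem{CMBook} H.~Chen and A.~Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{CMInt} H.~Chen and A.~Moriwaki, \emph{Arithmetic intersection theory over adelic curves}, arXiv:2103.15646.

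\bibitem{CMHS} H.~Chen and A.~Moriwaki, \emph{Hilbert--Samuel formula and positivity over adelic curves}, arXiv:2207.02033 (whose numbering we follow); see also \emph{Positivity in Arakelov geometry over adelic curves}, Progr. Math. 355, Birkh\"auser, 2024.

\bibitem{CMEqui} H.~Chen and A.~Moriwaki, \emph{Equidistribution theorem over an adelic curve}, arXiv:2209.11365, version of September 2022.

\bibitem{DDL} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{The metric geometry of singularity types}, arXiv:1909.00839.

\bibitem{GM} R.~Gualdi and C.~Mart\'inez, \emph{Higher dimensional essential minima and equidistribution of cycles}, Ann. Inst. Fourier 72 (2022), 1329--1377.

\bibitem{Hajli} M.~Hajli, \emph{Arithmetic theta invariants and arithmetic equilibrium measures}, arXiv:2608.25450.

\bibitem{Iko} H.~Ikoma, \emph{A numerical characterization of nef adelic divisors}, arXiv:1402.6435.

\bibitem{Luo} W.~Luo, \emph{Slope boundedness and equidistribution theorem}, arXiv:2211.08734.

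\bibitem{Sed} A.~S\'edillot, \emph{Differentiability of the $\chi$-volume function over an adelic curve}, arXiv:2303.03377.

\bibitem{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997), 337--347.

\bibitem{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.

\bibitem{Zhang} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\end{thebibliography}

\end{document}
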